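\documentclass[11pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cM}{\mathcal{M}}

\title{On the failure of the Minkowski inequality for a sphere with one dent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of O.~Chodosh, M.~Eichmair, and T.~Koerber that the Minkowski inequality
$$
\int_\Sigma H\geq\sqrt{16\,\pi\,|\Sigma|}
$$
fails along a sequence of axially symmetric surfaces that approach the unit sphere in $W^{2,p}\cap C^1$ for all $p\in[1,\infty)$. Our surfaces are spheres with a single small dent, and their curvature is uniformly bounded.
\end{abstract}

\maketitle

\section{Introduction}

The Minkowski deficit of a closed surface $\Sigma\subset\R^3$ of area $|\Sigma|$ is the quantity
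$$
\cM(\Sigma)=\int_\Sigma H-\sqrt{16\,\pi\,|\Sigma|}.
$$
Here, $H$ is the sum of the principal curvatures with respect to the outward normal, so that $H=2$ on the unit sphere $S\subset\R^3$. To a function $u\in C^\infty(S)$ with $u>-1$, we associate the closed embedded surface
$$
\Sigma(u)=\{(1+u(x))\,x:x\in S\}.
$$

The inequality
\begin{equation}\label{minkowski}
\cM(\Sigma)\geq0
\end{equation}
goes back to H.~Minkowski \cite{Minkowski}, who proved it for convex surfaces. It has been extended to star-shaped mean-convex surfaces by P.~Guan and J.~Li \cite[Theorem 2]{GuanLi}. Very recently, it has been obtained for all mean-convex boundaries; see the work of M.~Fogagnolo and L.~Mazzieri \cite[Corollary 1.2]{FogagnoloMazzieri}, of J.~Li and X.~Li \cite{LiLi}, and of T.~Luo and Y.~Wei \cite{LuoWei}.

When $H$ is allowed to change sign, \eqref{minkowski} can fail. J.~Dalphin, A.~Henrot, S.~Masnou, and T.~Takahashi \cite[Theorem 1.2]{DHMT} have shown that $\cM$ is unbounded below among surfaces of a given area, and F.~Glaudo \cite[Appendix A]{Glaudo} has found counterexamples that are arbitrarily close to $S$ in $C^1$. O.~Chodosh, M.~Eichmair, and T.~Koerber have shown that not even closeness in $W^{2,p}$ is enough.

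\begin{theorem}[{\cite[Theorem 3]{CEK}}]\label{main result}
There exist axially symmetric functions $u_1,\,u_2,\ldots\in C^\infty(S)$ such that
\begin{itemize}
\item[$\circ$] $\cM(\Sigma(u_\ell))<0$ for all $\ell$ and
\item[$\circ$] $|u_\ell|_{W^{2,p}(S)}\to0$ as $\ell\to\infty$ for all $p\in[1,\infty)$.
\end{itemize}
\end{theorem}

In this note, we prove Theorem \ref{main result} by calculus in one variable. None of the results quoted in this introduction is used in the proof.

\begin{remark}
The functions that we construct also satisfy
$$
|u_\ell|_{C^1(S)}\to0\qquad\text{and}\qquad\sup_\ell|u_\ell|_{C^2(S)}<\infty;
$$
see Lemma \ref{norms}. In particular, the surfaces $\Sigma(u_\ell)$ have uniformly bounded curvature. Convergence to $0$ in $C^2(S)$ is impossible, since it would force $\Sigma(u_\ell)$ to be convex for large $\ell$.
\end{remark}

In \cite{CEK}, the function $u_\ell$ is a sum of many zonal spherical harmonics. The proof there combines a Taylor expansion of $\cM$ with asymptotics for E.~Wigner's $3j$-symbol, elliptic $L^p$-estimates, and a diagonal argument. We keep the underlying idea, which comes from \cite{Glaudo} and \cite{CEK}, that a cubic term in $\cM$ can outweigh the quadratic one. The use of dents to this end is due to F.~Glaudo \cite[Appendix A]{Glaudo}. A single inward bump of width $s$ and depth proportional to $s^2$ has been used by S.~M\"uller and M.~R\"oger \cite[\S3]{MullerRoger} in a different problem, namely, to increase the area of $S$ inside the unit ball at a small cost in Willmore energy. Our dent has the same proportions. The device of writing the total mean curvature of a surface of revolution in terms of an angle along its profile curve and then integrating by parts appears in \cite{DHMT}.

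Our argument has two steps. Let $\theta$ be the distance from the north pole of $S$ and $\beta$ the signed angle between the radial direction and the normal of an axially symmetric graph $\Sigma(u)$. First, we bound $\cM(\Sigma(u))$ from above by an explicit integral that involves no second derivatives of $u$; see Lemma \ref{upper bound}. Near the north pole and for small $u$ and $\beta$, its integrand is, to leading order,
$$
\theta\,\beta^2-\tfrac13\,\beta^3.
$$
Second, we take $u_\ell=\ell^{-2}\,f(\ell\,\theta)$ for a fixed profile $f$. Both terms are then of order $\ell^{-3}$, and the cubic one prevails if the amplitude of $f$ is large; see Lemma \ref{sign}. Since $u_\ell$ is bounded in $C^2(S)$ and its support shrinks to a point, it tends to $0$ in every $W^{2,p}(S)$ with $p<\infty$.

\section{Axially symmetric graphs over the sphere}

Let $\theta\in[0,\pi]$ and $\varphi\in[0,2\,\pi)$ be the polar angle and the azimuth on $S$. Let $u\in C^\infty(S)$ be a function of $\theta$ alone with $u>-1$. We denote differentiation in $\theta$ by a prime and define $\rho>0$ and $\beta\in(-\pi/2,\pi/2)$ by
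$$
\rho=1+u\qquad\text{and}\qquad\tan\beta=\frac{\rho'}{\rho}.
$$

\begin{lemma}\label{upper bound}
We have
$$
\cM(\Sigma(u))\leq2\,\pi\int_0^\pi\rho\,\big[\beta\,\tan\beta\,\sin\theta-(\tan\beta-\beta)\,\cos\theta\big]\,\mathrm{d}\theta.
$$
\end{lemma}

\begin{proof}
The surface $\Sigma(u)$ is obtained by rotating the plane curve $\gamma=\rho\,(\sin\theta,\cos\theta)$ about the second coordinate axis. The velocity and the outward unit normal of $\gamma$ are
$$
\gamma'=\frac{\rho}{\cos\beta}\,\big(\cos(\theta-\beta),-\sin(\theta-\beta)\big)
\qquad\text{and}\qquad
\nu=\big(\sin(\theta-\beta),\cos(\theta-\beta)\big).
$$
Away from the poles, the two principal curvatures and the area element of $\Sigma(u)$ are therefore
$$
\frac{(1-\beta')\,\cos\beta}{\rho},\qquad
\frac{\sin(\theta-\beta)}{\rho\,\sin\theta},\qquad\text{and}\qquad
\frac{\rho^2\,\sin\theta}{\cos\beta}\,\mathrm{d}\theta\,\mathrm{d}\varphi.
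$$
It follows that
\begin{align*}
\int_{\Sigma(u)}H
&=2\,\pi\int_0^\pi\rho\,\big[2\,\sin\theta-\beta'\,\sin\theta-\tan\beta\,\cos\theta\big]\,\mathrm{d}\theta\\
&=2\int_S\rho+2\,\pi\int_0^\pi\rho\,\big[\beta\,\tan\beta\,\sin\theta-(\tan\beta-\beta)\,\cos\theta\big]\,\mathrm{d}\theta.
\end{align*}
In the second line, we have integrated the term containing $\beta'$ by parts, using that $\rho\,\sin\theta$ vanishes at both endpoints and has derivative $\rho\,(\tan\beta\,\sin\theta+\cos\theta)$. Moreover, by the Cauchy--Schwarz inequality,
$$
16\,\pi\,|\Sigma(u)|=16\,\pi\int_S\frac{\rho^2}{\cos\beta}\geq16\,\pi\int_S\rho^2\geq\left(2\int_S\rho\right)^2.
$$
Taking square roots and subtracting proves the lemma.
\end{proof}

\section{Proof of Theorem \ref{main result}}

Fix a non-decreasing function $f\in C^\infty([0,\infty))$ that equals a negative constant near $0$ and vanishes on $[1,\infty)$. Then $\int_0^1f'(t)^3\,\mathrm{d}t>0$. After multiplying $f$ by a large positive constant, we may assume that
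\begin{equation}\label{amplitude}
\int_0^1\left[t\,f'(t)^2-\tfrac13\,f'(t)^3\right]\mathrm{d}t<0.
\end{equation}
Given an integer $\ell\geq1$, let
$$
u_\ell=\ell^{-2}\,f(\ell\,\theta).
$$
This function is axially symmetric and, being constant near either pole, smooth on $S$. We only consider $\ell$ so large that $u_\ell>-1$.

\begin{lemma}\label{norms}
As $\ell\to\infty$, we have $|u_\ell|_{C^1(S)}=O(\ell^{-1})$, $|u_\ell|_{C^2(S)}=O(1)$, and $|u_\ell|_{W^{2,p}(S)}=O(\ell^{-2/p})$ for every $p\in[1,\infty)$.
\end{lemma}

\begin{proof}
The first estimate holds because $|\nabla u_\ell|=\ell^{-1}\,f'(\ell\,\theta)$. The function $u_\ell$ is supported in the cap $\{\theta\leq\ell^{-1}\}$, where the eigenvalues of its Hessian are
$$
u_\ell''=f''(\ell\,\theta)\qquad\text{and}\qquad u_\ell'\,\cot\theta=\frac{f'(\ell\,\theta)}{\ell\,\theta}\,\frac{\theta}{\tan\theta}.
$$
Since $f'(0)=0$, both are at most $\sup|f''|$ in absolute value. This gives the second estimate. The third follows from the second, because the area of the cap is at most $\pi\,\ell^{-2}$.
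\end{proof}

\begin{lemma}\label{sign}
We have
$$
\limsup_{\ell\to\infty}\,\ell^4\,\cM(\Sigma(u_\ell))<0.
$$
\end{lemma}

\begin{proof}
We apply Lemma \ref{upper bound} with $u=u_\ell$. The integrand vanishes for $\theta\geq\ell^{-1}$. Substituting $\theta=t/\ell$, we obtain
$$
\ell^4\,\cM(\Sigma(u_\ell))\leq2\,\pi\int_0^1\rho\,\big[(\ell\,\beta)\,(\ell\,\tan\beta)\,(\ell\,\sin\theta)-\ell^3\,(\tan\beta-\beta)\,\cos\theta\big]\,\mathrm{d}t,
$$
where $\rho=1+\ell^{-2}\,f(t)$ and $\ell\,\tan\beta=f'(t)/\rho$. Recall that $\arctan s=s-\frac13\,s^3+O(s^5)$ as $s\to0$. Hence, as $\ell\to\infty$ and uniformly in $t\in[0,1]$,
\begin{align*}
\rho&\to1, & \cos\theta&\to1, & \ell\,\sin\theta&\to t,\\
\ell\,\tan\beta&\to f'(t), & \ell\,\beta&\to f'(t), & \ell^3\,(\tan\beta-\beta)&\to\tfrac13\,f'(t)^3.
\end{align*}
The integral above thus converges to the integral in \eqref{amplitude}, which is negative.
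\end{proof}

\begin{proof}[Proof of Theorem \ref{main result}]
By Lemma \ref{norms}, $u_\ell\to0$ in $W^{2,p}(S)$ for every $p\in[1,\infty)$. By Lemma \ref{sign}, $\cM(\Sigma(u_\ell))<0$ for all but finitely many $\ell$. Discarding these finitely many terms and relabeling completes the proof.
\end{proof}

\end{document}
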